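# Mobility edges and exact bandwidth sum rules in quasiperiodic mosaic lattices with arbitrary even potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mobility edges (MEs) of the quasiperiodic mosaic lattice are known for a cosine potential with one frequency. Here we treat every even potential $v$, with any number of frequencies and any inlay period $\kappa$. Two sum rules show that the measure of the localized spectrum exceeds that of the extended spectrum by at least $|v(0)-v(1/2)|-4$, assuming only that $v$ is continuous. For analytic $v$ and Diophantine frequencies, we obtain MEs above an explicit threshold of order $\ln\kappa/\kappa$, optimal up to the logarithm, and at least $2(\kappa-1)$ MEs under an explicit strong-coupling condition. For the cosine mosaic lattice the sum rules are exact bandwidth formulas at every irrational frequency. They also extend the Aubry–André bandwidth formula to an open class of even potentials that includes models with MEs.

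*Introduction.—* Whether a particle in an aperiodic medium spreads or localizes [1] can depend on its energy, and the boundary between the two behaviors is a mobility edge (ME). The Aubry–André–Harper (AAH) chain [2] has no ME, but a few of its deformations have MEs in closed form [3]. One of the simplest is the mosaic lattice of Wang *et al.* [4], in which a cosine of amplitude $2\lambda$ acts on every $\kappa$th site. From Avila's global theory [5] they found that the Lyapunov exponent (LE) on the spectrum is
$$\kappa\gamma(E)=\max\{\ln|\lambda a_\kappa(E)|,0\},\tag{1}$$
with $a_\kappa$ an explicit polynomial. For Diophantine frequencies, the spectral types on both sides of the MEs were established in Ref. [6], and Cantor spectrum for $\kappa=2$ in Ref. [7].

Two questions remain. First, Eq. (1) needs a single cosine, and its derivation fails once a second harmonic or frequency is added. Outside the solvable models, coexistence of extended and localized spectrum is known for specially constructed potentials and in perturbative regimes [5,8]. The standard criteria for a positive LE require analyticity and a large top harmonic or a large coupling [9].

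Second, Eq. (1) does not say how much spectrum lies on each side of an ME. For the AAH chain the total bandwidth is $|4-4\lambda|$. This rests on the comparison of even and odd states by Thouless and by Avron, van Mouche and Simon [10], and was completed in Refs. [11]. Gorodetski and Kleptsyn [12] recently expressed all moments of the AAH bandwidth through four traces at the reflection-symmetric phases. These arguments use Chambers' formula, which is special to the cosine.

In this letter we address both questions. We use the same four phases as Ref. [12], but work pointwise in energy with the Krein function of Gesztesy and Simon [13]. The new ingredient is a parity relation between the four phases that holds in every gap of every even potential. It gives localization without any formula for the LE.

*Model.—* We consider
$$(H_\theta\psi)_j=\psi_{j+1}+\psi_{j-1}+V_j\psi_j,\qquad V_j=\begin{cases}v(\theta+m\alpha),&j=m\kappa,\\0,&\text{otherwise.}\end{cases}\tag{2}$$
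Here $\theta\in\mathbb T^d$, the numbers $1,\alpha_1,\dots,\alpha_d$ are rationally independent, and $v$ is real, continuous and even. The model of Ref. [4] has $d=1$, $v=2\lambda\cos2\pi\theta$ and $\alpha=\kappa\omega$. Let $a_0=0$, $a_1=1$, $a_{n+1}=Ea_n-a_{n-1}$, and write $a=a_\kappa$. The zeros of $a$ are $E_j=2\cos(\pi j/\kappa)$, $0<j<\kappa$.

The spectrum $\Sigma$ splits into $\Sigma_{\rm ext}$, where $\gamma=0$, and $\Sigma_{\rm loc}$, where $\gamma>0$. By Kotani's theorem [14], $\Sigma_{\rm ext}$ is an essential support of the absolutely continuous spectrum. As in Ref. [4], "localized" refers to a finite length $1/\gamma$. We say that there are at least $n$ MEs if $n+1$ successive disjoint intervals alternately contain positive-measure parts of $\Sigma_{\rm loc}$ and $\Sigma_{\rm ext}$.

Fix a nonzero $\eta\in\{0,\frac12\}^d$ and put
$$D=v(0)-v(\eta).$$
After shifting $v$ by $\eta$ if necessary, $D\ge0$. In a gap, the integrated density of states obeys $\kappa N\equiv k\cdot\alpha\pmod 1$ with $k\in\mathbb Z^d$ [15]. We call the gap *odd* if $2k\cdot\eta$ is odd, which for $d=1$ means that $k$ is odd. Let $O$ be the union of the odd gaps, and let $|\cdot|$ denote Lebesgue measure.

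**Theorem 1 (sum rules).** For every model (2),
$$|\Sigma_{\rm loc}|+|O|\ge D,\qquad \int_{\Sigma_{\rm ext}\cup O}|a_\kappa(E)|\,dE\le4.\tag{3}$$
Consequently
$$|\Sigma_{\rm loc}|-|\Sigma_{\rm ext}|\ge D-4.\tag{4}$$

**Theorem 2 (mobility edges).** Let $\kappa\ge2$, $v$ analytic and $\alpha$ Diophantine.

(a) Every neighborhood of each $E_j$ meets $\Sigma_{\rm ext}$ in positive measure.

(b) Let $n$ be the largest odd integer $\le\kappa$. There is an ME if $D\ge4$, or if
$$D>4\sinh\!\Big(\frac{\operatorname{arsinh}2n}{n}\Big)\sim\frac{4\ln\kappa}{\kappa}.\tag{5}$$

(c) There are at least $2(\kappa-1)$ MEs if
$$M:=\min\{v(0),\,-v(\eta),\,|v(\tfrac\alpha2)|,\,|v(\tfrac\alpha2+\eta)|\}>2+\frac{3}{\sin^2(\pi/2\kappa)}.$$

The cosine has no localized spectrum for $D\le2/\kappa$, so Eq. (5) is optimal up to the logarithm.

For $d=1$ and analytic $v$, an energy is of *type I* [16] if the smallest positive slope of the LE, as a function of the imaginary part of the phase, is $2\pi$.

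**Theorem 3 (exact bandwidths).** Let $d=1$ and let $\alpha$ be any irrational. Suppose that either

(i) $v=2\lambda\cos2\pi\theta$ with $\lambda>0$, and $\kappa$ is arbitrary, or

(ii) $\kappa=1$, $v$ is even and analytic, and every energy in $[\min\Sigma,\max\Sigma]$ is of type I.

Then both relations in Eq. (3) are equalities. Moreover, the function $X-Y$ defined in Eq. (10) equals, almost everywhere, $+1$ on $\Sigma_{\rm loc}$, $-1$ on $\Sigma_{\rm ext}$ and $0$ in the gaps.

*The $\kappa=1$ and $\kappa=2$ cases.—* For $\kappa=1$ we have $a=1$. Every even continuous potential with $D>4$ then has a positive LE on a part of the spectrum of measure at least $D-4$. The critical AAH chain shows that the constant $4$ cannot be lowered. The second relation in Eq. (3) sharpens, for even potentials, the Deift–Simon bound $|\Sigma_{\rm ext}|\le4$ [17].

Under hypothesis (ii),
$$|\Sigma_{\rm ext}|-|\Sigma_{\rm loc}|=4-|v(0)-v(\tfrac12)|.\tag{6}$$
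For the cosine this recovers the Aubry–André formula, and Eq. (3) adds that the odd gaps have total length $4\min\{1,\lambda\}$. Equation (6) remains exact when higher harmonics are added. For example, take $v=2\cos2\pi\theta+2\mu\cos4\pi\theta$ with $0<|\mu|\le1/50$. For every irrational $\alpha$ this chain has an ME, and exactly half of its spectrum, by measure, is extended.

For the cosine mosaic lattice with $\kappa=2$, whose MEs are $\pm1/\lambda$, Theorem 3 reads
$$|\Sigma_{\rm loc}|+|O|=4\lambda,\qquad\int_{\Sigma_{\rm ext}\cup O}|E|\,dE=4.$$
For every $\kappa\ge2$ it gives
$$4\lambda-\frac{12}{\lambda|\cos\pi\alpha|}\le|\Sigma_{\rm loc}|\le4\lambda,\tag{7}$$
in contrast with the AAH value $4\lambda-4$.

*Rigorous mathematical proof.—* We prove Theorem 1 here and the remaining statements in the Supplementary Material.

Let $a(E)\ne0$. Given a sequence $u$, set $\psi_{\kappa m+i}=(a_{\kappa-i}u_m+a_iu_{m+1})/a$ for $0\le i\le\kappa$. Then $(H_\theta-E)\psi$ vanishes off $\kappa\mathbb Z$, and
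$$a\,[(H_\theta-E)\psi]_{\kappa m}=u_{m+1}+u_{m-1}+[a\,v(\theta+m\alpha)-b]\,u_m,\tag{8}$$
where $b=a_{\kappa+1}-a_{\kappa-1}$. Setting the right side to zero gives the *reduced equation*. Its transfer matrix
$$S(\theta)=\begin{pmatrix}b-av(\theta)&-1\\1&0\end{pmatrix}$$
is conjugate, by a $\theta$-independent matrix, to the $\kappa$-step transfer matrix of $H_\theta$. At nonreal energy $z$, or in a gap, let $u$ be the solution that decays at $+\infty$.

The potential is symmetric about $j=0$ at the *site phases* $\theta=0,\eta$. It is symmetric about $j=\kappa/2$ at the *bond phases* $\theta=-\alpha/2,\ \eta-\alpha/2$. Put $\phi^\pm=(\delta_\kappa\pm\delta_0)/\sqrt2$. Reflecting $u$ and using Eq. (8), we find at the site and bond phases respectively
$$g_\theta=\langle\delta_0,(H_\theta-z)^{-1}\delta_0\rangle=\frac{a\,u_0}{u_1-u_{-1}},\qquad h^\pm_\theta=\langle\phi^\pm,(H_\theta-z)^{-1}\phi^\pm\rangle=\frac{a\,u_1}{\pm u_1-u_0}.\tag{9}$$

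Each of these is the Borel transform $f$ of a compactly supported probability measure. Its boundary values are finite and nonzero almost everywhere. Let $\xi[f](E)=\pi^{-1}\arg f(E+i0)\in[0,1]$, and define
$$X=\xi[g_\eta]-\xi[g_0],\qquad Y=\sum_{\text{bond phases}}\big|\xi[h^-_\theta]-\xi[h^+_\theta]\big|.\tag{10}$$
We use the exponential representation [13]
$$\ln\frac{f_1(z)}{f_2(z)}=\int\frac{\xi[f_1]-\xi[f_2]}{E-z}\,dE.\tag{11}$$
Let the measure of $f$ have mean $\bar E$ and variance $\mathrm{Var}$. Taking $f_2=1/(\bar E-z)$ and expanding at infinity gives
$$\int\big(\xi[f]-1_{E>\bar E}\big)dE=0,\qquad\int|E-\bar E|\,\big|\xi[f]-1_{E>\bar E}\big|\,dE=\mathrm{Var}.\tag{12}$$

**Lemma 1.** $\int X\,dE=D$ and $\int|a|\,Y\,dE=4$.

*Proof.* The mean for $g_\theta$ is $v(\theta)$, so the first identity follows from Eq. (12).

Equation (9) gives $-1/h^-=-1/h^++2/a$. A shift to the right cannot increase the argument in the closed upper half-plane. Hence $a\,(\xi[h^-]-\xi[h^+])\ge0$.

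As $z\to\infty$ we have $u_1/u_0\sim z^{-\kappa}$, so
$$\ln\frac{h^-}{h^+}=\ln\frac{u_0-u_1}{u_0+u_1}=-2z^{-\kappa}+O(z^{-\kappa-1}).$$
By Eq. (11), the moments of $\xi[h^-]-\xi[h^+]$ vanish below order $\kappa-1$, and the moment of order $\kappa-1$ is $2$. Since $a$ is monic of degree $\kappa-1$, each bond phase contributes $2$. ∎

**Lemma 2.** Almost everywhere, $X=0$ and $Y=1$ on $\Sigma_{\rm ext}$; $|X|=Y=1$ on $O$; and $X=0$, $Y\in\{0,2\}$ in the other gaps.

*Proof.* For almost every phase, $\Sigma_{\rm ext}$ is an essential support of the absolutely continuous spectrum of the half-line operator [14]. By minimality, every $H_\theta$ is a right limit of such an operator. Remling's theorem [18] then says that $H_\theta$ is reflectionless on $\Sigma_{\rm ext}$: at almost every such energy, the boundary values of the two Weyl solutions are complex conjugates up to a factor.

At a site phase the left Weyl solution is $u_{-m}$. Thus $u_{-1}/u_0=\overline{u_1/u_0}$, so $g_\theta$ is imaginary and $\xi[g_\theta]=\frac12$. At a bond phase the left Weyl solution is $u_{1-m}$. Thus $|u_1|=|u_0|$, so $h^+/h^-$ is imaginary and the phase contributes $\frac12$ to $Y$. This proves the first claim.

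In a gap, $S$ is uniformly hyperbolic [15]. We may choose $u(\theta)$ real, nonzero and continuous in $\theta\in\mathbb R^d$, with $u(\theta\pm2\eta)=s\,u(\theta)$ and $s=\pm1$. The winding vector of the stable line is the gap label up to sign [15], so $s=-1$ exactly on $O$. Also $u_{m+1}(\theta)=c(\theta)u_m(\theta+\alpha)$, where $c$ is continuous and nonzero and therefore has constant sign.

Since $v$ is even, $u_{-m}(-\theta)$ solves the equation at phase $\theta$ and decays at $-\infty$. The Wronskian
$$W(\theta)=u_0(\theta)u_{-1}(-\theta)-u_1(\theta)u_0(-\theta)$$
never vanishes, so it too has constant sign. At the four phases,
$$W(0)=u_0(u_{-1}-u_1),\qquad W(\eta)=s\,u_0(u_{-1}-u_1),$$
$$W(-\tfrac\alpha2)=\frac{u_0^2-u_1^2}{c},\qquad W(\eta-\tfrac\alpha2)=s\,\frac{u_0^2-u_1^2}{c},$$
with each right side evaluated at the phase in question. By Eq. (9), $g_0g_\eta$ has sign $s$, and so does the product of the two ratios $h^+/h^-$. Thus $X$ and $Y$ are odd integers if $s=-1$ and even integers if $s=1$. ∎

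Since $|X|\le1$, Lemma 2 gives
$$|X|\le1_{\Sigma_{\rm loc}\cup O},\qquad Y\ge1_{\Sigma_{\rm ext}\cup O}.\tag{13}$$
Together with Lemma 1 this proves Eq. (3).

Let $I=[-2,2]$. The polynomial $a_{n+1}-a_{n-1}$ has derivative $na_n$ and sweeps $I$ exactly $n$ times, so $\int_I|a_n|=4$. Also $|a|\le\kappa$ on $I$ and $|a|\ge\kappa$ outside $I$. For $B=\Sigma_{\rm ext}\cup O$, Eq. (3) therefore gives
$$\kappa|B\setminus I|\le\int_{B\setminus I}|a|\le\int_{I\setminus B}|a|\le\kappa|I\setminus B|.$$
Hence $|\Sigma_{\rm ext}|+|O|\le4$. Subtracting this from the first relation in Eq. (3) proves Eq. (4). ∎

*Experimental relevance.—* Mosaic lattices have been proposed for cold atoms [4] and built in photonic circuits [19]. An engineered modulation generally contains higher harmonics, which invalidate Eq. (1). Theorem 2 shows that MEs persist under even analytic distortions of any size, as long as conditions involving at most four values of the potential hold.

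*Conclusion.—* MEs in mosaic lattices do not depend on the solvability of the cosine. They follow from reflection symmetry, through two sum rules that become exact for the cosine and for type I chains. For general $v$ we obtain neither a closed formula for the MEs nor pure point spectrum on $\Sigma_{\rm loc}$. Whether the logarithm in Eq. (5) can be removed is open.

## Supplementary Material

We first prove Theorem 2. We then analyze the periodic approximants, show that they capture the localized spectrum, and deduce Theorem 3 and its consequences.

### I. Existence and number of mobility edges

**Part (a).** The sequence $\psi_m=\sin(\pi jm/\kappa)$ vanishes on $\kappa\mathbb Z$ and is a bounded solution at $E_j$. Hence $E_j\in\Sigma$, and the continuous function $N$ is nonconstant on every interval $J$ around $E_j$.

For $E\in J\setminus\{E_j\}$, $S$ is a Schrödinger cocycle with potential $a(E)v$. Its rotation number $\varrho$ satisfies $2\varrho\equiv\pm\kappa N(E)\pmod1$. We use Eliasson's theorem in its discrete form [20]. It states that for Diophantine $\alpha$ and a sufficiently small analytic potential, the cocycle is conjugate to a constant rotation whenever $\varrho$ is Diophantine with respect to $\alpha$.

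If $J$ is short, $a(E)v$ is small. Almost every value of $N$ gives a Diophantine $\varrho$, so all solutions are bounded for $dN$-almost every $E\in J$. These energies lie in $\Sigma_{\rm ext}$. All spectral measures, and hence $dN$, are absolutely continuous on the set of such energies [21]. Since $dN(J)>0$, this set has positive Lebesgue measure.

**Part (b).** By (a), it suffices to show $|\Sigma_{\rm loc}|>0$. For $D\ge4$ this follows from Eq. (4) and (a).

For Eq. (5), write $z=x+1/x$ with $|x|<1$. At a site phase the nearest other modulated sites are at distance $\kappa$, so
$$1/g_\theta=v(\theta)-(1/x-x)+O(x^{2\kappa}).$$
Define polynomials $P_n$ by $\ln(1-tx-x^2)=-\sum_{n\ge1}P_n(t)x^n/n$. Since $1/(E-z)=-\sum_{n\ge1}a_n(E)x^n$, comparing coefficients in Eq. (11) gives
$$\int a_nX\,dE=\frac{P_n(v(0))-P_n(v(\eta))}{n},\qquad n\le2\kappa.\tag{S1}$$
For odd $n$, $P_n(t)=2\sinh(n\operatorname{arsinh}(t/2))$ is an odd polynomial with nonnegative coefficients. The right side of Eq. (S1) is therefore at least
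$$\frac2nP_n(D/2)=\frac4n\sinh\big(n\operatorname{arsinh}(D/4)\big).$$

Suppose $|\Sigma_{\rm loc}|=0$. Since $|a_n|\le|a|$ outside $I$, Eqs. (13) and (3) bound the left side of Eq. (S1) by $\int_O|a|+\int_I|a_n|\le8$. This contradicts Eq. (5).

**Part (c).** The measure of $g_\theta$ has variance $2$. For $\kappa\ge2$ the measures of $h^\pm_\theta$ both have mean $v(\theta)$, and their variances add up to $4$. By Eq. (12),
$$\int_I(1-X)\le\frac4{M-2},\qquad\int_IY\le\frac8{M-2}.$$
Lemma 2 gives $X\le Y$ off $\Sigma_{\rm loc}$, so
$$|I\setminus\Sigma_{\rm loc}|\le\int_I(1-X+Y)\le\frac{12}{M-2}<4\sin^2\frac{\pi}{2\kappa}.$$
The right side is the length of the shortest of the $\kappa$ intervals into which the points $E_j$ divide $I$. Each of these intervals thus meets $\Sigma_{\rm loc}$ in positive measure. Together with (a), this gives $2(\kappa-1)$ alternations. ∎

**Optimality.** Let $v=2\lambda\cos2\pi\theta$ with $\lambda\kappa\le\frac12$. On $I$ we have $\lambda|a|\le\frac12$. Outside $I$ we have $|a|\le\kappa|b|/2$, while $|b|\le2+2\lambda|a|$ on $\Sigma$. These give $|b|\le4$ and $\lambda|a|\le1$. By Eq. (1), $\Sigma_{\rm loc}$ is empty.

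### II. Periodic approximants

From now on $d=1$, $\eta=\frac12$, and (i) or (ii) holds. Let $p/q$ run through the convergents of $\alpha$ with $q$ odd. There are infinitely many, because consecutive denominators are coprime. Write $X_q,Y_q$ for the functions (10) at frequency $p/q$, and put $\Sigma_q=\bigcup_\theta\operatorname{spec}H^{p/q}_\theta$.

**A. Complex phases.** Let $L(E,y)$ be the LE of $(\alpha,S(\cdot+iy))$. We use the following facts from Ref. [5].

- $L$ is convex and piecewise linear in $y$, with slopes in $2\pi\mathbb Z$.
- The cocycle is uniformly hyperbolic wherever $L$ is positive and locally affine.
- In that case the slope is $-2\pi$ times the winding number of $\nu(\theta)$, the reciprocal of the multiplier along the stable direction.

Let $\mathcal U$ be the set of pairs $(E,y)$, with $y>0$ and $a(E)\ne0$, at which the cocycle is uniformly hyperbolic with slope $2\pi$. A hyperbolic splitting depends continuously on the cocycle and the frequency. Hence $\mathcal U$ is open, and on its compact subsets hyperbolicity and the winding number persist at $p/q$ for large $q$. By convexity, its sections at fixed $E$ are intervals.

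There is a simple sufficient test. If $|b-av(\theta+iy)|>2$ for all real $\theta$, the cone criterion gives uniform hyperbolicity with $|u_{m+1}|<|u_m|$. Then $\nu=u_{-1}/u_0$ differs from $b-av$ by less than $1$. So $(E,y)\in\mathcal U$ if $b-av$ also winds once around the origin. In case (i) this holds for large $y$.

At a symmetric phase shifted by $iy$, reflection conjugates the potential. Thus $\bar u_{-m}$ (site) or $\bar u_{1-m}$ (bond) is the solution decaying at $-\infty$. Define
$$w=-a\,(u_0\bar u_{-1}-u_1\bar u_0)\quad\text{(site)},\qquad w=|u_0|^2-|u_1|^2\quad\text{(bond)}.$$
Both are real; for the first, use that $\bar u_0(u_1+u_{-1})$ is real by the reduced equation at $m=0$. Both are nonzero multiples of Wronskians, so they cannot vanish under hyperbolicity. At $y=0$, $w$ has the sign of $g_\theta$ or of $h_\theta^+/h_\theta^-$, respectively.

**B. The discriminant.** Fix $(E,y)\in\mathcal U$ and a large $q$. The trace $\Delta(\theta)$ of the $q$-step product of $S$ at frequency $p/q$ is even and $1/q$-periodic. It can therefore be written as
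$$\Delta(\theta)=F(\cos2\pi q\theta),$$
where $F$ is real on the real axis and holomorphic on the filled ellipse $\mathcal E=\{\cos2\pi q\theta:|\operatorname{Im}\theta|\le y\}$. This replaces Chambers' formula; related replacements appear in Refs. [22].

On $\partial\mathcal E$ we have $F=\Lambda+\Lambda^{-1}$, where $\Lambda(\theta)=\prod_{j<q}\nu(\theta+jp/q)$ and $|\Lambda|>1$. Over one period $1/q$, $\Lambda$ winds once. For real $t$,
$$F-2\cos t=\Lambda(1-e^{it}/\Lambda)(1-e^{-it}/\Lambda)$$
then also winds once. So it has exactly one zero in $\mathcal E$, which is simple and, by symmetry, real.

Consequently $J_E=F^{-1}[-2,2]$ is a real interval inside $\mathcal E$, and $F$ has opposite signs on its two sides. Moreover, $E\in\operatorname{spec}H_\theta^{p/q}$ exactly when $\cos2\pi q\theta\in J_E$.

Because $q$ is odd, each of the values $\cos2\pi q\theta=\pm1$ is taken at one site phase and one bond phase. Raising the imaginary part of these phases from $0$ to $y$ moves $\cos2\pi q\theta$ along a real ray from $\pm1$ out to $\partial\mathcal E$. Call this ray *free* if it misses $J_E$. Along a free ray the monodromy stays hyperbolic, so $w$ keeps its sign at both phases.

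**C. The signs at height $y$.** We claim that, for a constant $\sigma=\pm1$,
$$\operatorname{sgn}w=\sigma\ \text{ at }\theta=0,\qquad\operatorname{sgn}w=-\sigma\ \text{ at }\theta=\tfrac12,\qquad w>0\ \text{ at both bond phases}.\tag{S2}$$

In case (i), take $y$ large. Then $|u_1|<|u_0|$, and at the site phases $w$ has the sign of $v(\theta+iy)=\pm2\lambda\cosh2\pi y$. So Eq. (S2) holds with $\sigma=1$.

In case (ii), choose an interval $K=[E_-,E_+]$ of type I energies containing $\Sigma$ in its interior. Choose a continuous $y(E)$ with $(E,y(E))\in\mathcal U$. For large $q$, the four signs of $w$ at height $y(E)$ are constant on $K$ and agree with those for $\alpha$. The sign of $F$ at the right end of $\mathcal E$ is also constant on $K$.

For large $q$, $E_+$ lies above $\Sigma_q$ and $E_-$ below it. At $E_+$ we have $F>2$ on $[-1,1]$, $g_\theta<0$ and $h^+/h^->0$. At $E_-$ we have $F<-2$ on $[-1,1]$, because $q$ is odd, together with $g_\theta>0$ and $h^+/h^->0$. Hence $J_{E_+}$ and $J_{E_-}$ lie on opposite sides of $[-1,1]$. One ray is free at $E_+$ and the other at $E_-$. Carrying the signs up these two rays gives Eq. (S2).

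**Lemma 3.** Consider a compact set of energies avoiding the zeros of $a$ in case (i), or the interval $K$ in case (ii). For all large $q$ and almost every $E$ in this set:

(A) If $E\notin\Sigma_q$, then $\sigma X_q=Y_q\in\{0,1\}$.

(B) If $E\in\Sigma_q$ lies in neither $\operatorname{spec}H_0^{p/q}$ nor $\operatorname{spec}H_{1/2}^{p/q}$, then $\sigma X_q=1$ and $Y_q=0$.

*Proof.* In (B), $J_E\subset(-1,1)$. Both rays are free, so all four signs at real phase are given by Eq. (S2).

In (A), $J_E$ misses $[-1,1]$, so one ray is free. One site phase and one bond phase then have the signs (S2), which forces $\sigma X_q\in\{0,1\}$ and $Y_q\in\{0,1\}$. The Wronskian argument of Lemma 2 applies at rational frequency outside $\Sigma_q$, and shows that $X_q$ and $Y_q$ have the same parity. ∎

### III. Approximation of the localized spectrum

The next lemma adapts results for ordinary quasiperiodic chains [11,22,23] to the mosaic lattice. We give a direct proof.

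**Lemma 4.** As $q\to\infty$, $|\Sigma_{\rm loc}\cap\operatorname{spec}H^{p/q}_\theta|\to0$ for $\theta=0,\frac12$, and $|\Sigma_{\rm loc}\setminus\Sigma_q|\to0$.

*Proof.* The density of states of $H^{p/q}_\theta$ converges weakly to $dN$, since its moments are Riemann sums. By the Thouless formula, its LE converges to $\gamma$ in $L^1_{\rm loc}$. The periodic LE vanishes on its own spectrum, while $\gamma>0$ on $\Sigma_{\rm loc}$. This gives the first claim.

For the second, we show that
$$q\operatorname{dist}(E,\Sigma_q)\to0\qquad\text{for }E\in\Sigma_{\rm loc},\ a(E)\ne0.\tag{S3}$$
This suffices. The set $\Sigma_q$ consists of at most $\kappa q$ intervals, so the points outside it within distance $\delta/q$ have measure at most $2\kappa\delta$, and $\delta$ is arbitrary.

Fix $R>1$, and let $S_n$ be the $n$-step transfer matrix of the reduced equation. By Oseledets' theorem, for almost every $\theta$,
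$$\min_{\|\Psi\|=1}\max\{\|S_n(\theta)\Psi\|,\|S_{-n}(\theta)\Psi\|\}\to\infty.$$
Choose $n$ so that this minimum exceeds $R$ on an open set $U$ with $|U|>\frac12$. By unique ergodicity, for large $\ell\ge n$ every orbit segment of length $2\ell$ has at least $\ell$ points in $U$.

Since $E\in\Sigma$, the reduced equation has a bounded solution $u\ne0$ at some phase $\theta$ [15]. Put $\Psi_m=(u_m,u_{m-1})$, and call $m$ *good* if $\theta+m\alpha\in U$. For good $m$,
$$\|\Psi_m\|^2\le R^{-2}\big(\|\Psi_{m+n}\|^2+\|\Psi_{m-n}\|^2\big).$$
Let $Q$ be the supremum of $\sum|u_m|^2$ over windows of $\ell$ sites. After a translation, the window $[1,\ell]$ carries at least $Q/2$.

Take a cutoff $\chi$ equal to $1$ on $[1,\ell]$ and supported in $[-2\ell,3\ell]$, which changes only at good indices. Specifically, $\chi_m-\chi_{m-1}=\pm1/\ell$ at $\ell$ good indices on each side. Then $\|\chi u\|^2\ge Q/2$. Applied to $\chi u$, the right side of Eq. (8) has squared norm at most
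$$2\ell^{-2}\sum_{m\text{ good},\ |m|\le3\ell}\|\Psi_m\|^2\le\frac{CQ}{R^2\ell^2}.$$
Replacing $\alpha$ by $p/q$ changes the potential on the support by at most $C\ell/q^2$. Extending $\chi u$ to the full lattice as in Eq. (8) does not decrease its norm. Therefore
$$\operatorname{dist}(E,\Sigma_q)\le C\Big(\frac1{R\ell}+\frac{\ell}{q^2}\Big),$$
with $C$ depending only on $E$, $\kappa$ and $v$. Taking $\ell=\lfloor q/\sqrt R\rfloor$ and then $R\to\infty$ proves Eq. (S3). ∎

### IV. Exact sum rules

**Proof of Theorem 3.** The operators at the four symmetric phases converge strongly as $p/q\to\alpha$, so the functions in Eq. (9) converge for nonreal $z$. Their $\xi$ differences are uniformly bounded and supported in a fixed interval. By Eq. (11), they converge weakly in $L^2$. Each difference $\xi[h^-]-\xi[h^+]$ has the sign of $a$, so $X_q\to X$ and $Y_q\to Y$ weakly.

An energy in a gap lies outside $\Sigma_q$ for large $q$, since uniform hyperbolicity is an open condition. Lemma 3(A) gives $\sigma X=Y\in[0,1]$ in the gaps. In case (ii), $X=Y=0$ holds trivially outside $K$.

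By Lemma 4, the hypothesis of Lemma 3(B) holds on $\Sigma_{\rm loc}$ outside a set whose measure tends to zero. Hence $\sigma X=1$ and $Y=0$ almost everywhere on $\Sigma_{\rm loc}$. Combining these facts with Lemma 2,
$$\sigma X=1_{\Sigma_{\rm loc}\cup O},\qquad Y=1_{\Sigma_{\rm ext}\cup O}.$$
Since $\int X=D\ge0$, we may take $\sigma=1$. Lemma 1 now gives equality in Eq. (3), and $X-Y=1_{\Sigma_{\rm loc}}-1_{\Sigma_{\rm ext}}$. ∎

**Proof of Eq. (7).** Put $A=2\lambda|\cos\pi\alpha|$, the modulus of $v$ at both bond phases. We have $|O|\le\int Y$. If $A\ge4$, Eq. (12) bounds the integral over $|E|\le A/2$ by $16/A$. On $|E|>A/2$ we have $|a|\ge|E|$, so Lemma 1 bounds the rest by $8/A$. Thus $|O|\le24/A$. For $A<4$ the same bound follows from $|O|\le4$. Finally, $|\Sigma_{\rm loc}|=4\lambda-|O|$. ∎

**The two-harmonic chain.** Let $\kappa=1$ and $v=2\cos2\pi\theta+2\mu\cos4\pi\theta$ with $|\mu|\le1/50$. Choose $y$ with $\sinh2\pi y=6$, so that $\cosh4\pi y=73$. For $|E|\le4+2|\mu|$, a range that contains $\Sigma$,
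$$|E-v(\theta+iy)|\ge12-146|\mu|-4-2|\mu|>2.$$
The first harmonic dominates, so $E-v$ winds once. Hypothesis (ii) thus holds for every irrational $\alpha$. The same test shows that it holds for all sufficiently small even analytic perturbations of any cosine on a sufficiently wide strip.

Here $D=4$, so Eq. (6) gives $|\Sigma_{\rm ext}|=|\Sigma_{\rm loc}|$. To see that these measures are positive, use Eq. (S1) with $n=2$ and the next order in Lemma 1, where $u_1/u_0=z^{-1}+v(\theta+\alpha)z^{-2}+\cdots$. This yields
$$\int_{\Sigma_{\rm loc}}E\,dE-\int_{\Sigma_{\rm ext}}E\,dE=\frac{v(0)^2-v(\frac12)^2}{2}-2\big[v(\tfrac\alpha2)+v(\tfrac{\alpha+1}2)\big]=16\mu\sin^2\pi\alpha.$$
For $\mu\ne0$ this is nonzero. Both sets therefore have positive measure, and the chain has an ME.

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

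[3] J. Biddle and S. Das Sarma, Phys. Rev. Lett. **104**, 070601 (2010); S. Ganeshan, J. H. Pixley and S. Das Sarma, *ibid.* **114**, 146601 (2015).

[4] Y. Wang, X. Xia, L. Zhang, H. Yao, S. Chen, J. You, Q. Zhou and X.-J. Liu, Phys. Rev. Lett. **125**, 196604 (2020).

[5] A. Avila, Acta Math. **215**, 1 (2015).

[6] Y. Wang, X. Xia, J. You, Z. Zheng and Q. Zhou, arXiv:2110.00962.

[7] J. He, Y. Shan and Y. Wang, arXiv:2606.23422.

[8] K. Bjerklöv, Geom. Funct. Anal. **16**, 1183 (2006); S. Zhang, arXiv:1508.02787; K. Bjerklöv and R. Krikorian, arXiv:1901.04418.

[9] M. Herman, Comment. Math. Helv. **58**, 453 (1983); E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991); M. Powell, arXiv:2206.04159.

[10] D. J. Thouless, Phys. Rev. B **28**, 4272 (1983); J. Avron, P. van Mouche and B. Simon, Commun. Math. Phys. **132**, 103 (1990).

[11] Y. Last, Commun. Math. Phys. **164**, 421 (1994); S. Jitomirskaya and I. Krasovsky, Math. Res. Lett. **9**, 413 (2002); A. Avila and R. Krikorian, Ann. Math. **164**, 911 (2006).

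[12] A. Gorodetski and V. Kleptsyn, arXiv:2604.23852.

[13] F. Gesztesy and B. Simon, Acta Math. **176**, 49 (1996).

[14] S. Kotani, in *Stochastic Analysis* (North-Holland, 1984), p. 225; B. Simon, Commun. Math. Phys. **89**, 227 (1983).

[15] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982); R. Johnson, J. Differential Equations **61**, 54 (1986); D. Damanik and J. Fillman, *One-Dimensional Ergodic Schrödinger Operators I, II* (AMS, 2022, 2024).

[16] L. Ge, S. Jitomirskaya and J. You, arXiv:2609.15812.

[17] P. Deift and B. Simon, Commun. Math. Phys. **90**, 389 (1983).

[18] C. Remling, Ann. Math. **174**, 125 (2011).

[19] J. Gao *et al.*, arXiv:2306.10829.

[20] L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992); S. Hadj Amor, *ibid.* **287**, 565 (2009).

[21] D. Gilbert and D. Pearson, J. Math. Anal. Appl. **128**, 30 (1987); B. Simon, Proc. Amer. Math. Soc. **124**, 3361 (1996).

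[22] M. Shamis, arXiv:1101.4700; S. Jitomirskaya and C. A. Marx, arXiv:1201.4199.

[23] S. Jitomirskaya and R. Mavi, arXiv:1208.3991.
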